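\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}

\def\fra{{\mathfrak a}}
\def\frb{{\mathfrak b}}
\def\frg{{\mathfrak g}}
\def\frn{{\mathfrak n}}
\def\su{{\mathfrak{su}}}
\def\so{{\mathfrak{so}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\db{\bar\partial}
\def\tr{{\rm tr}\,}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ugarte and Villacampa on the
solutions of the Strominger system over 6-nilmanifolds with
non-nilpotent complex structure, including the classifications on which
it rests. The Pontrjagin form of the Chern connection is obtained from
a potential which can be read off the structure equations, so the
curvature of this connection is never computed. One calculation covers
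all the invariant balanced metrics, and it provides non-flat instantons
for non-diagonal metrics as well.
\end{abstract}

\title[Non-nilpotent complex structures and the Strominger system]
{Non-nilpotent complex structures and the\\ Strominger system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\noindent Invariant structures on nilmanifolds turn many problems of
Hermitian geometry into algebra. One such problem is the system proposed
by Strominger \cite{Str} for heterotic compactifications with flux. With
constant dilaton, it asks for a balanced metric $F$ on a complex
threefold, a parallel holomorphic volume form and an instanton $A$ such
that the torsion $T$ of the Bismut connection satisfies
$$
dT=2\pi^2\alpha'\,\big(p_1(\nabla)-p_1(A)\big),\qquad \alpha'>0.
$$
Here $\nabla$ will be the Chern connection $\nabla^c$, as in the work of
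Fu and Yau \cite{FY}.

In what follows $N$ is any nilmanifold with Lie algebra
$\frn=(0,0,0,12,23,14-35)$. A solution on $N$ with flat instanton was
found by Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV}. Later,
Ugarte and Villacampa \cite{UV} proved that every invariant complex
structure on $N$ carries a family of solutions with non-zero flux and
non-flat instanton. They showed first that dimension six has exactly
four non-nilpotent complex structures, two of them on $\frn$, and that
the balanced metrics on $\frn$ form two families. Then they solved the
system in Family~I with a non-flat instanton and in Family~II with a
flat one. Their proof, on which the later treatment in \cite{UV2}
relies, constructs a real orthonormal coframe for each family and lists
the torsion, connection and curvature forms of $\nabla^c$ before adding
up the squares of the latter.

Our purpose is to prove all these statements without those lists. In a
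suitable unitary coframe, the operator $\db$ on $(1,0)$-forms is given
by a strictly triangular matrix $B$. Triangularity alone implies
$$
2\pi^2p_1(\nabla^c)=-i\partial\db\Phi,\qquad
\Phi=\frac i2\sum_{k<j}\overline{B_{kj}}\wedge B_{kj},
$$
to be compared with $dT=-2i\partial\db F$. On $N$ the matrix $B$ has
three non-zero entries, and up to a factor and $\partial\db$-closed
terms the form $\Phi$ is just $F$ with two coefficients interchanged.
The anomaly cancellation condition becomes a pair of scalar equations,
the same for both families.

Formulas of this kind go back to Bott and Chern \cite{BC}. The one above
is essentially a special case of Takhtajan's expression for the second
Bott-Chern form in terms of the Cholesky decomposition
\cite[Proposition~2]{T}, and we prove it directly in a few lines.
Potentials for the curvature term were used to solve the anomaly
cancellation condition on other manifolds by Fu and Yau \cite{FY} and by
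Fei, Huang and Picard \cite{FHP}. Triangular unitary coframes on
nilmanifolds are also a known tool (see for instance
\cite[Section~4]{K}). The normal forms and the instantons in Family~I
are those of \cite{UV}. What we contribute is the argument leading to
them and to the solutions.

Section~\ref{complex} contains the two classifications. Its only input
is Salamon's theorem \cite{S} on the existence of a closed $(1,0)$-form;
in particular, the reduced equations and the balanced conditions of
\cite{U}, which are the starting point of \cite{UV}, are not assumed.
In Section~\ref{system} we recall the Strominger system and prove the
formula for $p_1(\nabla^c)$. The system is solved in
Theorem~\ref{main} of Section~\ref{solutions}. The existence results
\cite[Theorems~4.2 and~4.4, Corollary~4.5]{UV} follow, with the same
constants, as Corollaries~\ref{corI}, \ref{corII} and~\ref{corJ}. We
also obtain solutions in Family~II with non-flat instanton, which are
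not in \cite{UV}.

\section{The complex structures and their balanced metrics}\label{complex}

\noindent Let $\frg$ be a real nilpotent Lie algebra. We shall use
repeatedly that a non-zero ideal $\frb$ meets the center and satisfies
$[\frg,\frb]\neq\frb$. A {\it complex structure} on $\frg$ is an
endomorphism $J$ with $J^2=-{\rm Id}$ and
\begin{equation}\label{nij}
[JU,JV]=J[JU,V]+J[U,JV]+[U,V],\qquad U,V\in\frg.
\end{equation}
It is {\it nilpotent} \cite{CFGU} if there are $J$-invariant ideals
$0=\frb_0\subset\cdots\subset\frb_m=\frg$ with
$[\frg,\frb_l]\subset\frb_{l-1}$. Two complex structures are
{\it equivalent} if a Lie algebra isomorphism intertwines them; for
Hermitian structures the isomorphism must also be an isometry. We regard
$\frg$ as a complex vector space, so $\C U=\langle U,JU\rangle$ and the
$(1,0)$-forms are the $\C$-linear ones. We abbreviate
$\omega^j\wedge\overline{\omega^k}$ to $\omega^{j\bar k}$, and similarly
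for other products.

By \cite[Theorem~1.3]{S}, a non-zero nilpotent Lie algebra with a
complex structure has a non-zero closed $(1,0)$-form. The kernel $\fra$
of this form is a $J$-invariant ideal of real codimension 2 which
contains $[\frg,\frg]$.

\begin{lemma}\label{ideals}
If $\dim\frg=6$ and $J$ is non-nilpotent, then $\frg$ has no
$J$-invariant ideal of dimension $2$, and $\fra$ is abelian.
\end{lemma}

\begin{proof}
In any dimension, \eqref{nij} shows that ${\rm ad}_{JZ}$ commutes with
$J$ whenever $Z$ is central. A $J$-invariant ideal of dimension 2 is of
the form $\C Z$ with $Z$ central. Thus $[\frg,\C Z]=[\frg,JZ]$ is a
proper $J$-invariant subspace of $\C Z$, and so the ideal is central.

In dimension 4 this applies to Salamon's ideal. Hence in dimension 4
every complex structure is nilpotent, and the center is a $J$-invariant
plane unless the algebra is abelian.

Now let $\dim\frg=6$. A $J$-invariant ideal of dimension 2 would be
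central with 4-dimensional quotient, making $J$ nilpotent. If $\fra$
were not abelian, its center would be such an ideal.
\end{proof}

The next proof builds a basis out of a central vector. Arguments with
brackets that start from the center are also used in \cite{LUV}.

\begin{prop}\label{classification}
Up to equivalence, the non-nilpotent complex structures on
$6$-dimensional nilpotent Lie algebras are the four given by
\begin{equation}\label{eqs}
d\omega^1=0,\qquad d\omega^2=\omega^{13}+\omega^{1\bar3},\qquad
d\omega^3=i\epsilon\,\omega^{1\bar1}+i\delta\,(\omega^{1\bar2}-\omega^{2\bar1}),
\end{equation}
with $\epsilon\in\{0,1\}$ and $\delta=\pm1$, and no two of these are
equivalent. The Lie algebra is $\frn$ for $\epsilon=0$ and
$(0,0,12,13,23,14+25)$ for $\epsilon=1$. Every complex structure on
these two algebras is non-nilpotent.
\end{prop}

\begin{proof}
Let $J$ be non-nilpotent. Choose a central vector $0\neq Z\in\fra$ and a
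vector $X\notin\fra$, and put $Y=-JZ$ and $W=[X,Y]$. Since
${\rm ad}_Y$ commutes with $J$ and $\fra$ is abelian, $[JX,Y]=JW$ and
$[\frg,\C Y]=\C W$. By Lemma~\ref{ideals}, $\C Y$ is not an ideal, so
$\fra=\C W\oplus\C Y$.

The ideal $\frb=[\frg,\fra]+\R Z$ is properly contained in $\fra$,
because $\frg/\R Z$ is nilpotent. Hence $\frb=\C W\oplus\R Z$. As
$\frb/\R Z$ meets the center of $\frg/\R Z$, after multiplying $X$ by a
complex number we have $[X,W]=cZ$ and $[JX,W]=c'Z$ with $c,c'\in\R$. The
Jacobi identity for $X,JX,Y$ gives $[X,JW]=[JX,W]$, and then \eqref{nij}
gives $[JX,JW]=cZ-2c'Y$. This vector lies in $\frb$, so $c'=0$. Also
$c\neq0$, since $\C W$ is not an ideal, and a real rescaling of $X$
makes $c=\delta=\pm1$.

Replacing $X$ by $X+U$ with $U\in\fra$ changes only the bracket
$[X,JX]$, to which it adds $[X,JU]-[JX,U]$. For $U=Z,Y,JW$ this term is
$-W$, $-JW$, $-2\delta Z$, and these vectors span $\frb$. So we may
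assume $[X,JX]=\epsilon Y$, and rescaling $Y,Z,W$ by a common real
factor we get $\epsilon\in\{0,1\}$. The brackets are now
\begin{equation}\label{brackets}
[X,JX]=\epsilon Y,\quad [X,Y]=W,\quad [JX,Y]=JW,\quad
[X,W]=[JX,JW]=\delta Z,
\end{equation}
the others being zero. These are the equations \eqref{eqs} when
$-2\omega^1,-2\omega^2,-2\omega^3$ are the complex coordinates in the
basis $X,W,Y$.

Conversely, the bases $(X,Y,JX,W,-JW,\delta Z)$ for $\epsilon=0$ and
$(X,JX,Y,W,JW,\delta Z)$ for $\epsilon=1$ identify \eqref{brackets} with
the two Lie algebras in the statement, and $J$ is integrable because
\eqref{eqs} has no $(0,2)$-terms. The center is the line $\R Z$, which
rules out nilpotent complex structures. Finally, $\epsilon$ and $\delta$
are invariants: $\dim[\frg,\frg]=3+\epsilon$, and
$[U,[U,JZ]]=-\delta\,|\zeta|^2Z$ for $U\in\zeta X+\fra$, a relation
which does not depend on the generator $Z$ of the center.
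\end{proof}

A compatible metric $g$ is identified with its fundamental form
$F=g(J\cdot,\cdot)$, and it is {\it balanced} if $dF^2=0$.

\begin{thrm}\label{balanced}
The structure \eqref{eqs} has a balanced metric if and only if
$\epsilon=0$. In that case the balanced metrics are those which, in some
basis satisfying \eqref{eqs}, are written
\begin{equation}\label{F}
2F=i\,(r^2\omega^{1\bar1}+s^2\omega^{2\bar2}+t^2\omega^{3\bar3})
+v\,\omega^{2\bar3}-\bar v\,\omega^{3\bar2},\qquad r,s,t>0,\quad st>|v|.
\end{equation}
Each of them is equivalent to exactly one member of
$$
\text{{\rm Family I:}}\quad v=0,\ t=1,\qquad\text{or}\qquad
\text{{\rm Family II:}}\quad v=1.
$$
\end{thrm}

\begin{proof}
All 5-forms on $\frg$ are closed, so $F$ is balanced if and only if
$d\omega^j\wedge F^2=0$ for all $j$. Let $h^{jk}$ be the Hermitian
product of $\omega^j$ and $\omega^k$. Since
$\omega^{j\bar k}\wedge F^2$ is a fixed non-zero multiple of
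$h^{jk}F^3$, the conditions are
$$
h^{13}=0,\qquad \epsilon\,h^{11}+2i\delta\,{\rm Im}\,h^{12}=0.
$$
They say that $h^{13}=0$, $\epsilon=0$ and $h^{12}$ is real. Adding a
real multiple of $\omega^1$ to $\omega^2$ preserves \eqref{eqs}, so we
can make $\omega^1$ orthogonal to both $\omega^2$ and $\omega^3$. This
is \eqref{F}.

The three lines spanned by such a basis are determined by $(J,F)$.
Indeed, $\C\omega^1$ consists of the closed $(1,0)$-forms, and in its
orthogonal complement $\C\omega^2$ and $\C\omega^3$ are defined by
$\omega^1\wedge d\omega=0$ and $\partial\omega=0$, respectively. A
rescaling $\omega^j\mapsto m_j\omega^j$ preserves \eqref{eqs} exactly
when $(m_1,m_2,m_3)=(u,cu,c)$ with $|u|=1$ and $c\in\R-\{0\}$. It sends
$(r,s,t,v)$ to $(r,s/|c|,t/|c|,v/(c^2u))$, and each orbit of this action
has exactly one point in the union of the two families.
\end{proof}

\section{The Strominger system and a potential for the Pontrjagin form}\label{system}

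\noindent Let $(M,J,F)$ be a Hermitian manifold of real dimension 6,
with Levi-Civita connection $\nabla^g$. Its Bismut and Chern connections
are the Hermitian connections
\begin{equation}\label{connections}
\begin{aligned}
g(\nabla^+_UV,V')&=g(\nabla^g_UV,V')+\tfrac12\,dF(JU,JV,JV'),\\
g(\nabla^c_UV,V')&=g(\nabla^g_UV,V')-\tfrac12\,dF(JU,V,V').
\end{aligned}
\end{equation}
The {\it flux} is the torsion 3-form of $\nabla^+$, that is,
$T=i(\partial-\db)F$. Thus $dT=-2i\partial\db F$. For a metric
connection with curvature forms $\Omega^i_j$ in a real orthonormal
frame, we normalize the Pontrjagin form as in \cite{UV}:
$$
8\pi^2p_1=\sum_{i<j}\Omega^i_j\wedge\Omega^i_j.
$$
(In \cite{UV} the endomorphism attached to given structure equations is
our $-J$. The metric, $F$, $T$ and the two connections are the same.)

A solution of the Strominger system with constant dilaton, and with the
Chern connection in the anomaly cancellation, consists of $(J,F)$, a
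nowhere vanishing holomorphic $(3,0)$-form $\Psi$ and a connection $A$
on a Hermitian vector bundle such that:
\begin{enumerate}
\item[(a)] $\nabla^+\Psi=0$, so that the holonomy of $\nabla^+$ lies in
SU(3) (gravitino equation);
\item[(b)] $F$ is balanced (dilatino equation);
\item[(c)] $A$ is an SU(3)-instanton, i.e. its curvature $\Omega^A$ has
type $(1,1)$ and $\Omega^A\wedge F^2=0$ (gaugino equation);
\item[(d)] $dT=2\pi^2\alpha'\,(p_1(\nabla^c)-p_1(A))$ for a constant
$\alpha'>0$ (anomaly cancellation).
\end{enumerate}

The first assertion below is the special case of \cite{T} mentioned in
the introduction. The second is well known \cite{Str,FPS}.

\begin{prop}\label{potential}
Let $\varphi^1,\varphi^2,\varphi^3$ be a $(1,0)$-coframe on $M$ such
that
$$
F=\frac i2\sum_j\varphi^{j\bar j},\qquad
\db\varphi^j=\sum_{k<j}B_{kj}\wedge\varphi^k
$$
for some $(0,1)$-forms $B_{kj}$. Then
$$
2\pi^2p_1(\nabla^c)=-i\partial\db\Phi,\qquad\text{where}\quad
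\Phi=\frac i2\sum_{k<j}\overline{B_{kj}}\wedge B_{kj}.
$$
Moreover, $\Psi=\varphi^{123}$ is holomorphic, and it satisfies
{\rm (a)} if $F$ is balanced.
\end{prop}

\begin{proof}
Let $B$ be the strictly upper triangular matrix $(B_{kj})$, and let
$C=-\bar B^{\,t}$. On $(1,0)$-forms the Chern connection is unitary with
$(0,1)$-part $\db$, so its matrix is $\sigma=B+C$. From $\db^2=0$ and
its conjugate we get
$$
B^2=-\db B,\qquad C^2=-\partial C.
$$
The curvature $R=d\sigma+\sigma^2$ satisfies the Chern-Simons identity
$\tr R^2=d\,\tr(\sigma\,d\sigma+\frac23\sigma^3)$. The terms involving
only $B$ or only $C$ are strictly triangular and have no trace. Hence
\begin{align*}
\tr\big(\sigma\,d\sigma+\tfrac23\sigma^3\big)
&=\tr\big((dB+2B^2)\wedge C+B\wedge(dC+2C^2)\big)\\
&=\tr\big((\partial-\db)B\wedge C-B\wedge(\partial-\db)C\big)\\
&=(\partial-\db)\,\tr(B\wedge C)=-2i\,(\partial-\db)\Phi.
\end{align*}
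Therefore $\tr R^2=4i\partial\db\Phi$. The complexified cotangent bundle
is $\Lambda^{1,0}\oplus\Lambda^{0,1}$ and $\tr R^2$ is real, so
$8\pi^2p_1(\nabla^c)=-\frac12\sum_{i,j}\Omega^i_j\wedge\Omega^j_i=-\tr R^2$.
This proves the formula.

Since $\tr\sigma=0$, the form $\Psi$ is $\nabla^c$-parallel, and in
particular holomorphic. By \eqref{connections}, $\nabla^+_U-\nabla^c_U$
acts on $\Psi$ as a constant times $\sum_k dF(JU,e_k,Je_k)$, where
$\{e_k\}$ is an orthonormal frame. This trace vanishes when
$F\wedge dF=0$.
\end{proof}

\subsection{A triangular coframe on $N$}

From now on $\epsilon=0$ and $F$ is given by \eqref{F}. All forms on
$\frn$ are viewed as invariant forms on $N$. Put $w=-iv/t$ and
$a=\sqrt{s^2-|w|^2}>0$. Completing the square in \eqref{F} gives
$F=\frac i2\sum\varphi^{j\bar j}$ with
\begin{equation}\label{coframe}
\varphi^1=r\,\omega^1,\qquad \varphi^2=a\,\omega^2,\qquad
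\varphi^3=w\,\omega^2+t\,\omega^3.
\end{equation}
By \eqref{eqs}, Proposition~\ref{potential} applies with
$$
B_{12}=-\frac ar\,\omega^{\bar3},\qquad
B_{13}=-\frac1r\,(w\,\omega^{\bar3}+i\delta t\,\omega^{\bar2}),\qquad
B_{23}=\frac{i\delta t}{a}\,\omega^{\bar1}.
$$
Since $a^2+|w|^2=s^2$, modulo the span of $\omega^{1\bar1}$,
$\omega^{2\bar3}$ and $\omega^{3\bar2}$ we have
\begin{equation}\label{swap}
F\equiv\frac i2\,(s^2\omega^{2\bar2}+t^2\omega^{3\bar3}),\qquad
\Phi\equiv\frac{i}{2r^2}\,(t^2\omega^{2\bar2}+s^2\omega^{3\bar3}).
\end{equation}

\section{Solutions on the nilmanifold $N$}\label{solutions}

\noindent We begin with the instantons. Let $e^1,\ldots,e^6$ be the real
orthonormal coframe defined by $e^{2j-1}+ie^{2j}=\varphi^j$. Fix a
constant matrix $S\in\su(3)\subset\so(6)$ with
$\sum_{i<j}(S^i_j)^2=18$. This normalization is that of \cite{UV}, where
$S^2_3=S^2_5=S^4_5=-1$, $S^5_6=-2$, and the other entries above the
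diagonal equal 1. For $\lambda,\mu,\tau\in\R$, let
$A_{\lambda,\mu,\tau}$ be the SU(3)-connection on $TN$ whose matrix in
this coframe is
\begin{equation}\label{A}
(\lambda\,e^1+\mu\,e^2+\tau\,\eta)\,S,\qquad \eta={\rm Im}\,\omega^3.
\end{equation}

\begin{prop}\label{instantons}
For every metric \eqref{F}, the connection $A_{\lambda,\mu,\tau}$ is an
{\rm SU(3)}-instanton. It is flat if and only if $\tau=0$, and
$2\pi^2p_1(A_{\lambda,\mu,\tau})=9\tau^2\,\omega^{1\bar12\bar2}$.
\end{prop}

\begin{proof}
The curvature is $\tau\,d\eta\,S$, and
$d\eta=\delta(\omega^{1\bar2}-\omega^{2\bar1})$. This is a non-zero
$(1,1)$-form with $d\eta\wedge F^2=0$, because $\omega^1\perp\omega^2$.
Finally,
$8\pi^2p_1=18\tau^2(d\eta)^2=36\tau^2\,\omega^{1\bar12\bar2}$.
\end{proof}

\subsection{The anomaly cancellation condition}

The forms neglected in \eqref{swap} are $\partial\db$-closed. In fact,
\eqref{eqs} gives $d\omega^{1\bar1}=0$ and $\db\omega^{2\bar3}=0$, and
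by conjugation $\partial\omega^{3\bar2}=0$. For the remaining two forms
we have
$$
\db\omega^{2\bar2}=-(\omega^{1\bar2}+\omega^{2\bar1})\wedge\omega^{\bar3},
\qquad \db\omega^{3\bar3}=i\,d\eta\wedge\omega^{\bar3}.
$$
Now $\partial\omega^{\bar3}=-i\,d\eta$, while
$\partial(\omega^{1\bar2}+\omega^{2\bar1})=-2\,\omega^{1\bar13}$ and
$(\omega^{1\bar2}+\omega^{2\bar1})\wedge d\eta=0$. Thus
$$
\partial\db\omega^{2\bar2}=2\,\omega^{1\bar13\bar3},\qquad
\partial\db\omega^{3\bar3}=(d\eta)^2=2\,\omega^{1\bar12\bar2}.
$$
From \eqref{swap} and Proposition~\ref{potential} we conclude that
\begin{equation}\label{forms}
dT=2\,(t^2\omega^{1\bar12\bar2}+s^2\omega^{1\bar13\bar3}),\qquad
2\pi^2p_1(\nabla^c)=\frac1{r^2}\,(s^2\omega^{1\bar12\bar2}+t^2\omega^{1\bar13\bar3}).
\end{equation}

\begin{thrm}\label{main}
Let $J$ be given by \eqref{eqs} with $\epsilon=0$, let $F$ be any of the
metrics \eqref{F}, and let $\Psi=\varphi^{123}$. Then
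$(N,J,F,\Psi,A_{\lambda,\mu,\tau})$ has non-zero flux and satisfies
{\rm (a)}, {\rm (b)} and {\rm (c)}. It satisfies {\rm (d)} if and only
if
$$
\alpha'=\frac{2r^2s^2}{t^2}\qquad\text{and}\qquad
\tau^2=\frac{s^4-t^4}{9r^2s^2}.
$$
So there are solutions for all $r,v,\lambda,\mu$ whenever $s\geq t$, and
the instanton is non-flat precisely when $s>t$.
\end{thrm}

\begin{proof}
Conditions (a), (b) and (c) hold by Proposition~\ref{potential},
Theorem~\ref{balanced} and Proposition~\ref{instantons}, and $dT\neq0$
by \eqref{forms}. The coefficients of $\omega^{1\bar13\bar3}$ and
$\omega^{1\bar12\bar2}$ in (d) give
$$
2s^2=\alpha'\,\frac{t^2}{r^2},\qquad
2t^2=\alpha'\Big(\frac{s^2}{r^2}-9\tau^2\Big).
$$
The first equation determines $\alpha'$, and the second then determines
$\tau^2$.
\end{proof}

\subsection{The two families}

In Family~I we have $e^6=\eta$, so the connections \eqref{A} include
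those of \cite[Proposition~4.1]{UV}. Setting $v=0$ and $t=1$ in
Theorem~\ref{main} gives \cite[Theorem~4.2]{UV}.

\begin{cor}\label{corI}
For either sign $\delta$, every metric in {\rm Family~I} with $s\geq1$
solves {\rm (a)--(d)} with non-zero flux, with the instanton
$A_{\lambda,\mu,\tau}$ for $\tau^2=\frac{s^4-1}{9r^2s^2}$ and arbitrary
$\lambda,\mu$, and with $\alpha'=2r^2s^2$. The instanton is non-flat for
$s>1$ and flat for $s=1$.
\end{cor}

\begin{rmrk}
{\rm In Family~I, $\omega^{1\bar12\bar2}=-\frac4{r^2s^2}e^{1234}$ and
$\omega^{1\bar13\bar3}=-\frac4{r^2}e^{1256}$. Hence \eqref{forms} reads
$p_1(\nabla^c)=-\frac{2}{\pi^2r^4}(e^{1234}+e^{1256})$, in agreement
with the value found in \cite{UV} from the curvature forms. For $r=s=1$
one has $\Phi=F$, which explains the solution of \cite{FIUV}.}
\end{rmrk}

Setting $v=1$ we obtain the following.

\begin{cor}\label{corII}
For either sign $\delta$, a metric in {\rm Family~II} solves
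{\rm (a)--(d)} with a flat instanton if and only if $s=t$, and then
$s>1$ and $\alpha'=2r^2$. If $s>t$, it solves {\rm (a)--(d)} with a
non-flat instanton $A_{\lambda,\mu,\tau}$. In both cases the flux is
non-zero.
\end{cor}

This contains \cite[Theorem~4.4]{UV}. The connections tested there for
Family~II have, in place of $\eta$ in \eqref{A}, the 1-form
$q\,{\rm Re}\,\omega^2-\frac1{2q}\,\eta$ for a certain $q\neq0$. Its
differential has $(2,0)$-part $\frac q2\,\omega^{13}$, so those
connections are instantons only for $\tau=0$, when they are flat.

Finally, by Proposition~\ref{classification} any complex structure on
$\frn$ has a basis satisfying \eqref{eqs} with $\epsilon=0$. Together
with Theorem~\ref{balanced} and the two corollaries above, this proves:

\begin{cor}\label{corJ}
For every invariant complex structure $J$ on $N$, the manifold $(N,J)$
carries solutions of the Strominger system with constant dilaton,
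non-zero flux and non-flat instanton, with the Chern connection in the
anomaly cancellation condition. Their Hermitian structures include a
two-parameter family in {\rm Family~I} and a three-parameter family in
{\rm Family~II}, all of them pairwise non-equivalent.
\end{cor}

\begin{thebibliography}{CFGU}

\bibitem[BC]{BC} R. Bott, S.S. Chern, Hermitian vector bundles and the
equidistribution of the zeroes of their holomorphic sections,
\emph{Acta Math.} {\bf 114} (1965), 71--112.

\bibitem[CFGU]{CFGU} L.A. Cordero, M. Fern\'andez, A. Gray, L. Ugarte,
Compact nilmanifolds with nilpotent complex structures: Dolbeault
cohomology, \emph{Trans. Amer. Math. Soc.} {\bf 352} (2000), 5405--5433.

\bibitem[FHP]{FHP} T. Fei, Z. Huang, S. Picard, A construction of
infinitely many solutions to the Strominger system,
\emph{J. Differential Geom.} {\bf 117} (2021), 23--39; arXiv:1703.10067.

\bibitem[FIUV]{FIUV} M. Fern\'andez, S. Ivanov, L. Ugarte, R.
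Villacampa, Non-Kaehler heterotic string compactifications with non-zero
fluxes and constant dilaton, \emph{Comm. Math. Phys.} {\bf 288} (2009),
677--697; arXiv:0804.1648.

\bibitem[FPS]{FPS} A. Fino, M. Parton, S. Salamon, Families of strong KT
structures in six dimensions, \emph{Comment. Math. Helv.} {\bf 79}
(2004), 317--340.

\bibitem[FY]{FY} J.-X. Fu, S.-T. Yau, The theory of superstring with
flux on non-K\"ahler manifolds and the complex Monge-Amp\`ere equation,
\emph{J. Differential Geom.} {\bf 78} (2008), 369--428.

\bibitem[K]{K} Constant $k$th-mixed curvature and Chern flatness on
Hermitian manifolds, preprint, arXiv:2612.44783.

\bibitem[LUV]{LUV} A. Latorre, L. Ugarte, R. Villacampa, The ascending
central series of nilpotent Lie algebras with complex structure,
\emph{Trans. Amer. Math. Soc.} {\bf 372} (2019), 3867--3903;
arXiv:1708.05059.

\bibitem[S]{S} S. Salamon, Complex structures on nilpotent Lie algebras,
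\emph{J. Pure Appl. Algebra} {\bf 157} (2001), 311--333.

\bibitem[Str]{Str} A. Strominger, Superstrings with torsion,
\emph{Nuclear Phys. B} {\bf 274} (1986), 253--284.

\bibitem[T]{T} L.A. Takhtajan, Explicit computation of the Chern
character forms, \emph{Geom. Dedicata} {\bf 181} (2016), 223--237;
arXiv:1402.6279.

\bibitem[U]{U} L. Ugarte, Hermitian structures on six-dimensional
nilmanifolds, \emph{Transform. Groups} {\bf 12} (2007), 175--202.

\bibitem[UV]{UV} L. Ugarte, R. Villacampa, Non-nilpotent complex
geometry of nilmanifolds and heterotic supersymmetry,
\emph{Asian J. Math.} {\bf 18} (2014), 229--246; arXiv:0912.5110.

\bibitem[UV2]{UV2} L. Ugarte, R. Villacampa, Balanced Hermitian geometry
on 6-dimensional nilmanifolds, \emph{Forum Math.} {\bf 27} (2015),
1025--1070; arXiv:1104.5524.

\end{thebibliography}

\end{document}
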